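\documentclass[letterpaper,10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\complex}{\mathbb{C}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Uc}{\mathcal{U}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\allowdisplaybreaks

\begin{document}

\title{Exact conditions for second-moment stabilization under packet drops, with and without acknowledgments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly when a linear plant with noisy outputs can be stabilized in the second-moment sense over a network that drops measurement and control packets independently at random. Acknowledgments of control packets may be perfect, lossy, or absent, and the controller may be any causal nonlinear map. Without perfect acknowledgments, the separation principle fails for optimal control. We show that stabilizability nevertheless separates into an eigenvector test for the sensor links and one Riccati inequality for the actuator links. No rank, minimum-phase, or genericity assumption is needed. For a single acknowledged actuator link we solve the Riccati inequality in closed form, which gives the critical probability of the modified Riccati equation for every pair $(A,B)$. For a single sensor link we show that the whole stabilizability region can be attained by an event-triggered sensor with an arbitrarily small transmission fraction.
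\end{abstract}

\section{Introduction}

The first question about a feedback loop closed over an unreliable network is how much packet loss it can survive. For a scalar plant with pole $a$ and one link that delivers packets with probability $p$, the answer is $a^2(1-p)<1$. Under this condition, Tallapragada, Franceschetti, and Cort\'es~\cite{TFC} design event-triggered policies that bound the second moment of the state. They name vector plants, output measurements, measurement noise, and lossy acknowledgments as directions for further work. When these features are combined and control packets can also be lost, even the counterpart of $a^2(1-p)<1$ has been missing. This paper supplies it.

\subsubsection*{Literature review}

We use the model of Schenato et al.~\cite{SSFPS} and Imer, Y\"uksel, and Ba\c{s}ar~\cite{IYB}, with lossy acknowledgments as in~\cite{GSC} and several links as in~\cite{GSGC}.

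With perfect acknowledgments (the TCP-like case), estimation and control separate. The estimation problem is Kalman filtering with intermittent observations~\cite{SSFPJS}. Park and Sahai~\cite{PS} found its critical probability, and~\cite{MSRF} treats more general random measurement equations. The control problem leads to a modified Riccati equation that goes back to Katayama~\cite{Kat}. Its critical drop probability can be computed from linear matrix inequalities, and it lies between $\prod|\lambda|^{-2}$ and $\min|\lambda|^{-2}$, where $\lambda$ ranges over the unstable eigenvalues. The two ends are attained when the input matrix has rank one and when it is invertible, respectively~\cite{SSFPS}. We are not aware of an earlier formula for a general input matrix.

Without acknowledgments (the UDP-like case), the input affects the estimation error, and the optimal controller is nonlinear in general~\cite{SSFPS}. Exact results exist when each delivered packet contains the full state without noise~\cite{IYB,SSFPS,GSC}, or when the controller is required to be linear~\cite{Elia,EE}. The optimal estimator is studied in~\cite{Lin}. Epstein, Shi, and Murray~\cite{ESM} shape the input so that the fate of a control packet can be read from the next output, see also~\cite{BA}. Our controller builds on that idea. Sahai and Mitter~\cite{SM} likewise use the plant in place of a feedback link. To our knowledge, the stabilizability region for general noisy outputs and unrestricted controllers has remained open.

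\subsubsection*{Statement of contributions}

Our first contribution, Theorem~\ref{thm:main}, is a necessary and sufficient condition for second-moment stabilizability. It covers every linear plant, any number of links, and all acknowledgment probabilities, including the boundary of the region. The whole cost of a missing acknowledgment turns out to be a random delay, namely the time until the input could first affect a delivered measurement. Our second contribution, Theorem~\ref{thm:critical}, is a closed form for one acknowledged actuator link. The condition on that link is
\[
(1-p)^{\dim B^TV}\,\bigl|\det(A^T|_V)\bigr|^2<1
\quad\text{for every nonzero $A^T$-invariant subspace }V .
\]
We also give a closed form for single-input plants with any acknowledgment probability. Our third contribution, Theorem~\ref{thm:event}, shows that one event-triggered sensor attains the whole region while transmitting arbitrarily rarely. Unlike~\cite{TFC}, we do not prescribe the convergence rate or the ultimate bound.

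\subsubsection*{Notation}

The Euclidean, operator, and Frobenius norms are $|\cdot|$, $\|\cdot\|$, and $\|\cdot\|_F$. Inequalities between Hermitian matrices refer to the semidefinite order, and $|z|_S^2=z^*Sz$. A sequence \emph{decays geometrically} if its norm is at most $c\rho^t$ for some $\rho<1$. The letter $c$ denotes finite constants that may change from line to line.

\section{Problem statement}\label{sec:problem}

\subsubsection*{Plant, sensors, and actuators}

The plant has state $x_k\in\real^n$, $m$ actuator links, and $\ell$ sensor links:
\begin{equation}\label{eq:plant}
x_{k+1}=Ax_k+\sum_{i=1}^m\nu_k^iB_iu_k^i+w_k,
\qquad
y_k^h=\gamma_k^h\,(C_hx_k+v_k^h),\quad h=1,\dots,\ell .
\end{equation}
Each $u_k^i$ and $y_k^h$ may be a vector. Sensors forward their current measurement, and an actuator that receives nothing applies zero. Omitting a link index means stacking over the links. We write $\Gamma_k$ for the matrix obtained by stacking $\gamma_k^1C_1,\dots,\gamma_k^\ell C_\ell$.

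\subsubsection*{Communication links}

The \emph{link variables} $\nu_k^i,\gamma_k^h,\theta_k^i\in\{0,1\}$ have means
\[
\E\nu_k^i=p_i\in(0,1],\qquad \E\gamma_k^h=q_h\in(0,1],\qquad \E\theta_k^i=\alpha_i\in[0,1].
\]
The first two indicate delivery. If $\theta_k^i=1$, the controller is told $\nu_k^i$ before time $k+1$. Thus $\alpha_i=1$ is the TCP-like case and $\alpha_i=0$ is the UDP-like case.

\subsubsection*{Control objective}

A \emph{controller} chooses $u_k$ as a square-integrable function of
\[
(\gamma_j,y_j)_{j\le k}\quad\text{and}\quad(\theta_j^i,\ \theta_j^i\nu_j^i)_{j<k,\ i\le m}.
\]
The system is \emph{second-moment stabilizable} if some controller achieves $\sup_k\E|x_k|^2<\infty$.

\subsubsection*{Standing assumptions}

The initial state, the noise vectors $w_k$ and $v_k$, and all link variables are mutually independent, and $\E|x_0|^2<\infty$. The noises are centered Gaussian with constant covariances. The covariance $W$ of $w_k$ is positive definite. The covariance of $v_k$ is arbitrary and may be zero.

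\section{The sensing and actuation conditions}\label{sec:conditions}

This section introduces the two conditions of the main theorem and proves their basic properties.

\subsection{Hidden subspace and the sensing condition}

The initial states that leave no trace in the first $t$ outputs form the \emph{hidden subspace}
\[
\Uc_t=\bigcap_{k=0}^{t-1}\ker(\Gamma_kA^k),\qquad \Uc_0=\real^n .
\]
Let $\Pi_t$ be the orthogonal projector onto $\Uc_t$, and put $\beta_t=\E\|A^t\Pi_t\|^2$.

Let $N_0\ge1$ be the least common multiple of the orders of all roots of unity that are ratios of nonzero eigenvalues of $A$. The \emph{sensing condition} requires that, for every eigenvector $x\in\complex^n$ of $A^{N_0}$, with eigenvalue $\mu$,
\begin{equation}\tag{S}\label{eq:S}
|\mu|^2\prod_{\substack{h\le\ell,\ 0\le r<N_0\\ C_hA^rx\ne0}}(1-q_h)<1 .
\end{equation}
For one link, this is a form of the threshold of Park and Sahai~\cite{PS}, see also~\cite{MSRF}. We give a short proof of the version we need. It uses the following theorem of Schmidt~\cite{Sch}.
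\begin{quote}
For each $n$ there is a number $K(n)$ with this property. Let $f(j)=\sum_eP_e(j)\mu_e^j$ be a nonempty sum, where the $P_e$ are nonzero polynomials with $\sum_e(1+\deg P_e)\le n$, the $\mu_e$ are nonzero complex numbers, and $\mu_e/\mu_{e'}$ is not a root of unity for $e\ne e'$. Then $f$ has at most $K(n)$ integer zeros.
\end{quote}

\begin{lemma}[Decay of the hidden state]\label{lem:hidden}
If $\beta_t\to0$, then \eqref{eq:S} holds. If \eqref{eq:S} holds, then $\beta_t$ decays geometrically.
\end{lemma}
\begin{proof}
Let $\pi(x)$ be the product in \eqref{eq:S}. The eigenvector $x$ lies in the complexification of $\Uc_{sN_0}$ with probability at least $\pi(x)^s$. Hence $\beta_{sN_0}\ge(|\mu|^2\pi(x))^s$, which proves the first claim.

For the second, put $M=A^{N_0}$ and $K=K(n)+n$. No ratio of distinct nonzero eigenvalues of $M$ is a root of unity. By Schmidt's theorem, a sequence $j\mapsto C_hA^rM^jx$ with more than $K$ zeros vanishes for all $j\ge n$.

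Take $s>K$. Let $J$ be the random set of pairs $(h,r)$ such that $\gamma^h_{jN_0+r}=1$ for more than $K$ values of $j<s$. Then $\Uc_{sN_0}$ is contained in the $M$-invariant space
\[
V_J=\{x\in\complex^n: C_hA^rM^jx=0\text{ for all }(h,r)\in J,\ j\ge n\}.
\]
A given value of $J$ has probability at most $cs^c\pi_J^{s-K}$, where $\pi_J=\prod_{(h,r)\notin J}(1-q_h)$. If $M$ is nilpotent on $V_J$, this value contributes nothing to $\beta_{sN_0}$. Otherwise, let $\mu\ne0$ be an eigenvalue of $M|_{V_J}$ of largest modulus, with eigenvector $x$. Then $\|M^s|_{V_J}\|\le cs^n|\mu|^s$. Also $C_hA^rx=0$ for $(h,r)\in J$, so $|\mu|^2\pi_J\le|\mu|^2\pi(x)<1$. Summing over the finitely many values of $J$ shows that $\beta_{sN_0}$ decays geometrically. The remaining times are covered by $\beta_{t+1}\le\|A\|^2\beta_t$.
\end{proof}

\subsection{Detection delays and the actuation condition}

The \emph{detection delay} of the packet sent on actuator link $i$ at time $k$ is
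\begin{equation}\label{eq:delay}
D_k^i=\begin{cases}
1,&\theta_k^i=1,\\
\min\{d\ge1:\Gamma_{k+d}A^{d-1}B_i\ne0\},&\theta_k^i=0,
\end{cases}
\end{equation}
with $\min\emptyset=\infty$. It is a function of $\theta_k^i,\gamma_{k+1},\gamma_{k+2},\dots$, and its law does not depend on $k$. We write $D^i=D_0^i$.

\begin{lemma}[Tail of the detection delay]\label{lem:tail}
For all integers $d>t\ge0$ and all $u$,
\[
\Prob(D^i\ge d)\,|A^{d-1}B_iu|^2\le\beta_{d-1-t}\,\Prob(D^i>t)\,|A^tB_iu|^2 .
\]
\end{lemma}
\begin{proof}
Let $\Pi$ be the projector onto the hidden subspace built from $\Gamma_{t+1},\dots,\Gamma_{d-1}$. It is distributed as $\Pi_{d-1-t}$ and is independent of $\{D^i>t\}$. On the smaller event $\{D^i\ge d\}$, the vector $A^tB_iu$ lies in the range of $\Pi$, so $|A^{d-1}B_iu|\le\|A^{d-1-t}\Pi\|\,|A^tB_iu|$. Square and take expectations.
\end{proof}

For $S\ge0$, define $Q_i(S)$ and the Riccati operator $\Rc(S)$ by
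\begin{align}
Q_i(S)&=\sum_{d=1}^\infty\Prob(D^i=d)\,(A^{d-1}B_i)^TS\,A^{d-1}B_i,\label{eq:Q}\\
|z|^2_{\Rc(S)}&=\min_u\Big\{\Big|Az+\sum_ip_iB_iu^i\Big|_S^2+\sum_ip_i(1-p_i)\,|u^i|^2_{Q_i(S)}\Big\}.\label{eq:R}
\end{align}
Under \eqref{eq:S}, the series converges geometrically, by Lemma~\ref{lem:hidden} and Lemma~\ref{lem:tail} with $t=0$. The \emph{actuation condition} is
\begin{equation}\tag{A}\label{eq:A}
\Rc(S)<S\quad\text{for some }S>0 .
\end{equation}
The minimizer in \eqref{eq:R} can be taken linear in $z$. Hence \eqref{eq:A} holds if and only if there are $S>0$ and gains $L_i$ with
\begin{equation}\label{eq:gain}
F^TSF+\sum_ip_i(1-p_i)L_i^TQ_i(S)L_i<S,\qquad F=A+\sum_ip_iB_iL_i .
\end{equation}

\begin{remark}[Checking the actuation condition]
Factoring the second-moment matrix of the entries of $A^{D^i-1}B_i$ (taken as zero when $D^i=\infty$) writes $Q_i(S)$ as a finite sum $\sum_rG_{ir}^TSG_{ir}$. A Schur complement then turns \eqref{eq:gain} into a linear matrix inequality in $S^{-1}$ and the $L_iS^{-1}$. \hfill$\bullet$
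\end{remark}

The next result provides a certificate for the failure of \eqref{eq:A}. Its proof is a standard perturbation argument of nonlinear Perron--Frobenius theory, cf.~\cite{LN}.

\begin{lemma}[Alternative to the actuation condition]\label{lem:perron}
Suppose the series \eqref{eq:Q} converge and \eqref{eq:A} fails. Then there is $S\ge0$ with $\tr S=1$ and $\Rc(S)\ge S$. Moreover, $S$ is a limit of matrices $S_\epsilon>0$ with $\Rc(S_\epsilon)\le(\|A\|^2+n)S_\epsilon$.
\end{lemma}
\begin{proof}
The map $\Rc$ is monotone and positively homogeneous, hence continuous on the positive definite matrices. It satisfies $0\le\Rc(S)\le A^TSA$. For $\epsilon\in(0,1]$, the map
\[
S\mapsto\frac{\Rc(S)+\epsilon I}{\tr(\Rc(S)+\epsilon I)}
\]
therefore sends the nonempty compact convex set $\{S:\tr S=1,\ S\ge\epsilon I/(\|A\|^2+n\epsilon)\}$ continuously into itself. Brouwer's theorem gives $S_\epsilon>0$ with
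\[
\Rc(S_\epsilon)+\epsilon I=\mu_\epsilon S_\epsilon,\qquad \mu_\epsilon\le\|A\|^2+n .
\]
Since \eqref{eq:A} fails, $\mu_\epsilon>1$. Thus, for all $z$ and $u$, the expression in braces in \eqref{eq:R}, evaluated at $S_\epsilon$, is at least $|z|_{S_\epsilon}^2-\epsilon|z|^2$. That expression is linear in $S_\epsilon$. Any limit point $S$ as $\epsilon\to0$ therefore satisfies $\Rc(S)\ge S$.
\end{proof}

\section{Analysis of the system under oracle information}\label{sec:oracle}

We now remove the noise and add an oracle that announces $\nu_j^i$ at time $j+D_j^i$. The information about the links at time $k$ is then
\[
\Gc_k=\sigma\Big(\gamma_0,\dots,\gamma_k,\ \theta_0,\dots,\theta_{k-1},\ \big(\nu_j^i\,\mathbf 1\{j+D_j^i\le k\}\big)_{j<k,\ i\le m}\Big).
\]
This filtration does not depend on the inputs, which makes the problem tractable. Section~\ref{sec:main} shows that no controller learns more about the links than the oracle announces, and that a suitable controller learns enough.

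\subsection{Steering a known initial state}

Consider
\begin{equation}\label{eq:oracle}
z_{k+1}=Az_k+\sum_i\nu_k^iB_iu_k^i,\qquad z_0=z\text{ deterministic},\quad u_k\text{ measurable with respect to }\Gc_k .
\end{equation}
Put $S_0=I$ and, for $t\ge1$,
\begin{align}
|u|^2_{Q_{i,t}}&=\sum_{d=1}^t\Prob(D^i=d)\,|A^{d-1}B_iu|^2_{S_{t-d}}+\Prob(D^i>t)\,|A^{t-1}B_iu|^2,\label{eq:Qt}\\
|z|^2_{S_t}&=\min_u\Big\{\Big|Az+\sum_ip_iB_iu^i\Big|^2_{S_{t-1}}+\sum_ip_i(1-p_i)\,|u^i|^2_{Q_{i,t}}\Big\}.\label{eq:St}
\end{align}
Related recursions appear in~\cite{IYB,SSFPS} for full-state measurements and in~\cite{ZLXF} for a constant input delay.

\begin{lemma}[Value of the oracle problem]\label{lem:value}
The minimum of $\E|z_t|^2$ in \eqref{eq:oracle} is $|z|^2_{S_t}$. It is attained by inputs that are linear in $z$ and do not depend on $\gamma_0$.
\end{lemma}
\begin{proof}
Let $\xi_j^i=(\nu_j^i-p_i)B_iu_j^i$. Define $\hat z_0=z$ and
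\[
\bar z_k=A\hat z_k+\sum_ip_iB_iu_k^i,\qquad
\hat z_{k+1}=\bar z_k+\sum_{(j,i):\,j+D_j^i=k+1}A^{k-j}\xi_j^i .
\]
Then $\hat z_k$ is $\Gc_k$-measurable, and by induction
\[
z_k=\hat z_k+\sum_{(j,i):\,j<k<j+D_j^i}A^{k-1-j}\xi_j^i .
\]
Given $\Gc_k$ and the entire sequences $\gamma$ and $\theta$, the variables $\nu_j^i$ not announced by time $k$ are independent and have their original laws. In addition, $D_j^i$ is independent of $\Gc_j$, and hence of $u_j$. All cross terms therefore vanish, and for any $S\ge0$,
\begin{align*}
\E|\hat z_{k+1}|_S^2&=\E|\bar z_k|_S^2+\sum_{j\le k,\,i}p_i(1-p_i)\,\Prob(D^i=k+1-j)\,\E|A^{k-j}B_iu_j^i|_S^2,\\
\E|z_t|^2&=\E|\hat z_t|^2+\sum_{j<t,\,i}p_i(1-p_i)\,\Prob(D^i>t-j)\,\E|A^{t-1-j}B_iu_j^i|^2 .
\end{align*}
Take $S=S_{t-k-1}$ in the first identity, sum over $k<t$, and add the second. This gives
\[
\E|z_t|^2-|z|^2_{S_t}=\sum_{k<t}\E\Big[|\bar z_k|^2_{S_{t-k-1}}+\sum_ip_i(1-p_i)|u_k^i|^2_{Q_{i,t-k}}-|\hat z_k|^2_{S_{t-k}}\Big].
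\]
By \eqref{eq:St}, each bracket is nonnegative, and it vanishes when $u_k$ is a suitable deterministic linear function of $\hat z_k$.
\end{proof}

\begin{proposition}[The oracle problem and the actuation condition]\label{prop:value}
Assume \eqref{eq:S}. If $S_t\to0$, then \eqref{eq:A} holds. If \eqref{eq:A} holds, then $S_t$ decays geometrically.
\end{proposition}
\begin{proof}
Suppose \eqref{eq:A} fails. Take $S\ne0$ from Lemma~\ref{lem:perron}, scaled down so that $\|S\|\le1$ and $\|S\|\,\|A\|^2\sum_s\beta_s\le1$. By Lemma~\ref{lem:tail}, for $t\ge1$,
\[
\sum_{d>t}\Prob(D^i=d)\,|A^{d-1}B_iu|_S^2\le\Prob(D^i>t)\,|A^{t-1}B_iu|^2 .
\]
If $S_j\ge S$ for all $j<t$, it follows that $Q_{i,t}\ge Q_i(S)$, and so $S_t\ge\Rc(S)\ge S$. Since $S_0\ge S$, we get $S_t\ge S$ for all $t$, and $S_t\not\to0$.

Now suppose \eqref{eq:gain} holds. For $\rho<1$ put
\[
S^{(\rho)}=\rho^{-1}F^TSF+\sum_ip_i(1-p_i)\sum_{d\ge1}\rho^{-d}\,\Prob(D^i=d)\,(A^{d-1}B_iL_i)^TS\,A^{d-1}B_iL_i .
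\]
The terms of \eqref{eq:Q} decay geometrically, so $S^{(\rho)}$ tends to the left side of \eqref{eq:gain} as $\rho\uparrow1$. Fix $\rho<1$ and $\delta>0$ such that $S^{(\rho)}\le(1-\delta)S$ and $\beta_t\le c\rho^t$. Suppose $S_j\le K\rho^jS$ for all $j<t$. Choose $u^i=L_iz$ in \eqref{eq:St}, and bound the last term of \eqref{eq:Qt} by $\beta_{t-1}|B_iu|^2$ using Lemma~\ref{lem:tail}. This gives
\[
S_t\le K\rho^t(1-\delta)S+c\rho^tI,
\]
with $c$ independent of $K$. If $K$ is large enough that $KS\ge I$ and $K\delta S\ge cI$, induction yields $S_t\le K\rho^tS$ for all $t$.
\end{proof}

\subsection{Steering an unknown initial state}

An \emph{oracle rule} is a feedback law $u_k=\sum_{j\le k}K_{kj}y_j$ with $\Gc_k$-measurable matrices $K_{kj}$. To \emph{start} a rule at time $s$ means to run it with time shifted by $s$, ignoring all outputs and link variables with index below $s$. Without noise, the map $x_s\mapsto x_t$ is then a random matrix that depends only on the link variables with index in $[s,t)$. Second-moment bounds for such maps therefore multiply over consecutive deterministic intervals.

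\begin{proposition}[A stabilizing oracle rule]\label{prop:rule}
Under \eqref{eq:S} and \eqref{eq:A}, there are an oracle rule and constants $c_0\ge1$, $\rho\in(0,1)$ such that, without noise, $\E|x_t|^2\le c_0\rho^t|x_0|^2$ for all $t\ge0$ and all $x_0\in\real^n$.
\end{proposition}
\begin{proof}
Without noise,
\begin{equation}\label{eq:output}
y_k=\Gamma_kA^kx_0+\sum_{j<k,\,i}\nu_j^i\,\Gamma_kA^{k-1-j}B_iu_j^i .
\end{equation}
If $\Gamma_kA^{k-1-j}B_i\ne0$, then $j+D_j^i\le k$. An oracle rule can thus subtract the sum and recover $\Gamma_kA^kx_0$. From these quantities it obtains at time $k$, by linear operations, the vector
\[
\zeta_k=A^k(\Pi_k-\Pi_{k+1})x_0=A^k\Pi_k(I-\Pi_{k+1})x_0 .
\]
This vector depends only on $\gamma_0,\dots,\gamma_k$, and $\E|\zeta_k|^2\le\beta_k|x_0|^2$.

Fix a horizon $T$. At each time $k<T$, launch a copy of the optimal policy of Lemma~\ref{lem:value} with initial vector $\zeta_k$ and horizon $T-k$. Apply the sum of the inputs of all copies. By linearity, $x_T$ is the sum of $A^T\Pi_Tx_0$ and the final states of the copies. The link variables that drive copy $k$ are independent of $\zeta_k$. Minkowski's inequality gives
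\[
(\E|x_T|^2)^{1/2}\le\sum_{k=0}^T\big(\beta_k\|S_{T-k}\|\big)^{1/2}\,|x_0| .
\]
Both sequences decay geometrically, so the sum is at most $1/2$ for some $T$. Starting this rule afresh every $T$ steps proves the result.
\end{proof}

\section{Stabilizability under the actual information}\label{sec:main}

We return to the noisy plant \eqref{eq:plant}, with no oracle.

\subsection{Necessity: no controller improves on the oracle}

\begin{proposition}[Both conditions are necessary]\label{prop:necessity}
If the system is second-moment stabilizable, then \eqref{eq:S} and \eqref{eq:A} hold.
\end{proposition}
\begin{proof}
Fix a stabilizing controller. With noise, \eqref{eq:output} acquires an extra term that depends only on $\gamma_k$ and the noises. Every $\nu_j^i$ that has a nonzero coefficient matrix in \eqref{eq:output}, or has been acknowledged by time $k$, satisfies $j+D_j^i\le k$. By induction, $u_k$ is a function of $x_0$, the noises, and the variables generating $\Gc_k$.

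We now extract the part of the closed loop that is linear in the process noise. Write $w_j=W^{1/2}g_j$ with $g_j$ standard Gaussian, and let $\Lc$ be the $\sigma$-field of all link variables. For $k>j$, set
\[
X_{k,j}=\E[x_kg_j^T\mid\Lc],\qquad U^i_{k,j}=\E[u_k^ig_j^T\mid\Lc].
\]
Given $\Lc$, the entries of the $g_j$ are orthonormal. Bessel's inequality gives
\begin{equation}\label{eq:bessel}
\sum_{j<k}\E\|X_{k,j}\|_F^2\le\E|x_k|^2\le c\quad\text{for all }k .
\end{equation}
We bound each term from below in two ways. Put $t=k-1-j$.

\emph{Claim (a): $\E\|X_{k,j}\|_F^2\ge\beta_t/\|W^{-1}\|$.} Condition on $\Lc$. Let $e$ be a unit vector such that $W^{1/2}e$ lies in the hidden subspace built from $\Gamma_{j+1},\dots,\Gamma_{k-1}$. Changing $g_j$ along $e$ changes none of the outputs or inputs up to time $k-1$. Hence $x_k-(e^Tg_j)A^tW^{1/2}e$ is independent of $e^Tg_j$, and so $X_{k,j}e=A^tW^{1/2}e$. Thus $X_{k,j}W^{-1/2}$ agrees with $A^t$ on that hidden subspace, which proves the claim.

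\emph{Claim (b): $\E\|X_{k,j}\|_F^2\ge\tr(WS_t)$.} Given $\Lc$, the vectors $x_j$ and $u_j$ are independent of $g_j$. Therefore
\[
X_{j+1,j}=W^{1/2},\qquad X_{s+1,j}=AX_{s,j}+\sum_i\nu_s^iB_iU^i_{s,j}\quad(s>j).
\]
The matrix $U^i_{s,j}$ is $\Gc_s$-measurable, because $x_0$ and the noises are independent of $\Lc$. Condition on the link variables with index at most $j$. Each column of $X_{s,j}$ is then a trajectory of \eqref{eq:oracle} started at time $j+1$, and the claim follows from Lemma~\ref{lem:value}.

By \eqref{eq:bessel}, both $\sum_t\beta_t$ and $\sum_t\tr(WS_t)$ are finite. Lemma~\ref{lem:hidden} gives \eqref{eq:S}, and Proposition~\ref{prop:value} then gives \eqref{eq:A}.
\end{proof}

\subsection{Sufficiency: the oracle can be emulated}

The controller must infer the fate of its packets from outputs that also contain an unknown, arbitrarily large state. It cannot simply wait until that state has been observed, since a fast mode may diverge while a slow one stays hidden.
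\begin{quote}
\emph{Roadmap:} In a block of $N$ steps, at most $n$ outputs bring new information about the initial state. We restart the oracle rule after each of them. This costs a factor polynomial in $N$, which geometric decay absorbs. From every other output, the initial state can be eliminated exactly. What remains, up to noise, is a subset sum of known vectors, and a bounded perturbation of the inputs keeps these sums far apart.
\end{quote}

\begin{proposition}[Contraction over one block]\label{prop:block}
Under \eqref{eq:S} and \eqref{eq:A}, there are an integer $N$, a constant $c$, and a controller on $[0,N)$ such that, for every initial state $x_0\in\real^n$,
\[
\E|x_N|^2\le\tfrac12|x_0|^2+c,\qquad \max_{k\le N}\E|x_k|^2\le c\,(|x_0|^2+1).
\]
If no measurement is delivered during the block, the inputs are bounded by a constant.
\end{proposition}
\begin{proof}
\emph{Step 1: restarts.} Call a time $k$ \emph{exceptional} if $\Uc_{k+1}\ne\Uc_k$. There are at most $n$ such times, and the controller recognizes one from $\gamma_0,\dots,\gamma_k$. Modify the rule of Proposition~\ref{prop:rule} so that, at each exceptional time $k$, it applies zero and then starts afresh at $k+1$. Call the result the \emph{nominal rule}. Let $\Phi$ be its random transition matrix from $x_0$ to $x_N$, with the oracle and without noise.

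If the same modification is made at a deterministic set of at most $n$ times, the final second moment is at most $c_0^{n+1}\max\{1,\|A\|\}^{2n}\rho^{N-n}|x_0|^2$. There are at most $(N+1)^n$ such sets, and on each sample path $\Phi x_0$ is the final state for one of them. Hence
\[
\E|\Phi x_0|^2\le(N+1)^nc_0^{n+1}\max\{1,\|A\|\}^{2n}\rho^{N-n}|x_0|^2\le\tfrac18|x_0|^2
\]
for large $N$. Fix such an $N$, and let $\omega$ be the vector of all noises in the block. The constants below may depend on $N$, but not on the parameter $\Delta>0$ of Step~3.

\emph{Step 2: eliminating the initial state.} If $k$ is not exceptional, then $\Gamma_kA^k$ vanishes on $\Uc_k$. That subspace is the intersection of the kernels of $\Gamma_eA^e$ over the exceptional times $e<k$. So there are matrices $G_{ke}$, determined by $\gamma_0,\dots,\gamma_k$, with $\Gamma_kA^k=\sum_eG_{ke}\Gamma_eA^e$. The controller can compute the residual
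\begin{equation}\label{eq:residual}
r_k=y_k-\sum_eG_{ke}y_e=\sum_{j<k,\,i}\nu_j^iM_{kj}^iu_j^i+\eta_k,
\end{equation}
where
\[
M_{kj}^i=\Gamma_kA^{k-1-j}B_i-\sum_{e>j}G_{ke}\Gamma_eA^{e-1-j}B_i .
\]
The term $\eta_k$ is linear in $\omega$, with coefficients determined by $\gamma$. There are finitely many patterns $\gamma$ in a block, so $|\eta_k|\le c_1|\omega|$ for a constant $c_1$. Note that
\begin{equation}\label{eq:recent}
M_{kj}^i=\Gamma_kA^{k-1-j}B_i\quad\text{if no time in $(j,k]$ is exceptional.}
\end{equation}

\emph{Step 3: separating the subset sums.} Order the pairs $(j,i)$ lexicographically and choose the inputs in that order. We require
\begin{equation}\label{eq:separation}
\Big|M_{kj}^iu_j^i+\sum_{(j',i')<(j,i)}\sigma_{j'}^{i'}M_{kj'}^{i'}u_{j'}^{i'}\Big|\ge\Delta
\end{equation}
for every possible pattern $\gamma$ on the whole block, every non-exceptional time $k>j$ of that pattern with $M_{kj}^i\ne0$, and all coefficients $\sigma_{j'}^{i'}\in\{-1,0,1\}$. Since all patterns are included, this requires no knowledge of the future. Each input is subject to at most $K=2^{\ell N}N3^{mN}$ constraints.

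Pick a vector $b_i$ with $|Mb_i|\ge2$ for each of the finitely many nonzero matrices $M=M_{kj}^i$. Given any proposed input $\bar u$, each constraint excludes at most one of the points $\bar u+s\Delta b_i$, $s=0,\dots,K$. The controller sends the first point that is not excluded. It differs from $\bar u$ by at most $c\Delta$.

\emph{Step 4: decoding.} At each non-exceptional time $k$, the controller picks a binary array $\tilde\nu$ that minimizes $|r_k-\sum\tilde\nu_j^iM_{kj}^iu_j^i|$. Consider the event $\mathcal E=\{c_1|\omega|<\Delta/2\}$. On $\mathcal E$, \eqref{eq:residual} gives
\[
\Big|\sum_{j<k,\,i}(\nu_j^i-\tilde\nu_j^i)M_{kj}^iu_j^i\Big|\le2|\eta_k|<\Delta .
\]
It follows that $\tilde\nu_j^i=\nu_j^i$ whenever $M_{kj}^i\ne0$. Otherwise the last pair $(j,i)$ violating this would contradict \eqref{eq:separation}.

The only new announcements that the nominal rule needs at time $k$ are the $\nu_j^i$ with $j+D_j^i=k$ and $j$ later than the last exceptional time. Each is either acknowledged or, by \eqref{eq:delay} and \eqref{eq:recent}, has $M_{kj}^i\ne0$. The controller uses the acknowledgment in the first case and $\tilde\nu_j^i$ in the second. It evaluates the nominal rule with these values and the noisy outputs, and passes the result to Step~3 as the proposed input. (The gains are set to zero on values that have probability zero.) On $\mathcal E$, all gains equal those of the nominal rule with the oracle.

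\emph{Step 5: the moment bound.} Whatever is decoded, the gains come from a finite set. Hence $|x_k|\le c(|x_0|+|\omega|+\Delta)$ for $k\le N$. On $\mathcal E$, linearity gives $|x_N-\Phi x_0|\le c(|\omega|+\Delta)$. Therefore
\[
\E|x_N|^2\le\big(\tfrac14+c\,(1-\Prob(\mathcal E))\big)|x_0|^2+c\,(1+\Delta^2).
\]
As $\Delta\to\infty$, $\Prob(\mathcal E)\to1$, so a large fixed $\Delta$ gives both bounds. If no measurement is delivered, all proposed inputs are zero, and only the bounded perturbations of Step~3 remain.
\end{proof}

\subsection{The stabilizability region}

\begin{theorem}[Exact condition for second-moment stabilizability]\label{thm:main}
The system \eqref{eq:plant} is second-moment stabilizable if and only if \eqref{eq:S} and \eqref{eq:A} hold. In that case there are a controller and constants $c$ and $\rho<1$, independent of the law of $x_0$, such that
\[
\E|x_k|^2\le c\,(\rho^k\,\E|x_0|^2+1)\quad\text{for all }k .
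\]
\end{theorem}
\begin{proof}
Necessity is Proposition~\ref{prop:necessity}. For sufficiency, start the controller of Proposition~\ref{prop:block} afresh every $N$ steps. The state at the start of a block is independent of the noises and link variables in that block, so the bounds can be iterated.
\end{proof}

The noise covariances do not appear in either condition. The output matrices enter \eqref{eq:A} only through the set of Markov parameters $C_hA^dB_i$ that vanish. This has the following consequences.

\begin{corollary}[When more information does not enlarge the region]\label{cor:info}
\mbox{}
\begin{itemize}
\item[(a)] Suppose that for each $i$ there is $h$ with $q_h=1$ and $C_hB_i\ne0$. Then the system is second-moment stabilizable without acknowledgments if and only if it is with perfect ones.
\item[(b)] Suppose $\ell=1$, $(A,C_1)$ is detectable, $N_0=1$, and $C_1A^dB_i\ne0$ for all $d\ge0$ and all $i$. Then the system is second-moment stabilizable if and only if it is when each delivered packet contains the full state without noise.
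\end{itemize}
\end{corollary}
\begin{proof}
In (a), $D^i=1$ for every value of $\alpha_i$. In (b), the delays \eqref{eq:delay} are the same for both sensors, and for both \eqref{eq:S} says that $(1-q_1)|\lambda|^2<1$ for every eigenvalue $\lambda$ of $A$.
\end{proof}

The hypotheses of (b) hold for almost every plant, even with a single scalar output.

\section{Closed-form thresholds}\label{sec:closed}

In this section there is one actuator link, and we omit its index.

\subsection{Immediate detection and any number of inputs}

Suppose $D=1$, as happens when $\alpha=1$ or under Corollary~\ref{cor:info}(a). Then
\begin{equation}\label{eq:mare}
|z|^2_{\Rc(S)}=(1-p)|Az|_S^2+p\min_u|Az+Bu|_S^2 .
\end{equation}
Equivalently, $\Rc(S)=A^TSA-pA^TSB(B^TSB)^\dagger B^TSA$. This is the homogeneous part of the modified Riccati operator of~\cite{Kat,SSFPJS,SSFPS}.

\begin{theorem}[Critical probability of the modified Riccati equation]\label{thm:critical}
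Let $D=1$ and $0<p<1$. Then \eqref{eq:A} holds if and only if
\begin{equation}\label{eq:critical}
(1-p)^{\dim B^TV}\,\bigl|\det(A^T|_V)\bigr|^2<1
\end{equation}
for every nonzero subspace $V\subset\complex^n$ with $A^TV\subset V$.
\end{theorem}
\begin{proof}
Given such a $V$, let the columns of $P^T$ be a basis of it. Then $PA=A_VP$ for a matrix $A_V$ with $\det A_V=\det(A^T|_V)$, and $B_V=PB$ has rank $\dim B^TV$. Let $\Rc_V$ be the operator \eqref{eq:mare} for the pair $(A_V,B_V)$. For Hermitian $Y>0$, let $\Lambda$ be the orthogonal projector onto the range of $Y^{1/2}B_V$. Then $\Rc_V(Y)=A_V^*Y^{1/2}(I-p\Lambda)Y^{1/2}A_V$, so
\begin{equation}\label{eq:det}
\det\Rc_V(Y)=(1-p)^{\rank B_V}\,|\det A_V|^2\det Y .
\end{equation}

Suppose $\Rc(S)<S$ with $S>0$. This inequality and \eqref{eq:mare} extend to complex vectors. Define $Y>0$ by $|\zeta|_Y^2=\min\{|z|_S^2:Pz=\zeta\}$, so that $|Px|_Y\le|x|_S$ for all $x$. If $z$ is the minimizer for $\zeta\ne0$, then
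\[
|\zeta|_Y^2=|z|_S^2>|z|^2_{\Rc(S)}\ge|\zeta|^2_{\Rc_V(Y)} .
\]
Hence $0\le\Rc_V(Y)<Y$, and \eqref{eq:det} gives \eqref{eq:critical}.

Conversely, suppose \eqref{eq:A} fails, and take $S$ and $S_\epsilon$ from Lemma~\ref{lem:perron}. By \eqref{eq:mare},
\[
(1-p)A^TS_\epsilon A\le\Rc(S_\epsilon)\le(\|A\|^2+n)S_\epsilon .
\]
In the limit, this shows that $\ker S$ is $A$-invariant. The range $V$ of $S$ is therefore nonzero and $A^T$-invariant. Choose a real basis of it and write $S=P^TYP$ with $Y>0$. Then $\Rc(S)=P^T\Rc_V(Y)P$, so $\Rc(S)\ge S$ implies $\Rc_V(Y)\ge Y$. By \eqref{eq:det}, this $V$ violates \eqref{eq:critical}.
\end{proof}

\begin{corollary}[Generic input matrices]\label{cor:generic}
Let $D=1$ and $0<p<1$. Suppose $A$ has distinct eigenvalues $\lambda_1,\dots,\lambda_n$, and let $e_1,\dots,e_n$ be corresponding eigenvectors of $A^T$. Suppose $B$ has $r\le n$ columns and any $r$ of the vectors $B^Te_j$ are linearly independent. Then \eqref{eq:A} holds if and only if
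\[
(1-p)\,\max\Big\{\max_j|\lambda_j|^2,\ \prod_{|\lambda_j|>1}|\lambda_j|^{2/r}\Big\}<1 .
\]
\end{corollary}
\begin{proof}
Every invariant $V$ is spanned by some of the $e_j$, and $\dim B^TV=\min\{r,\dim V\}$. The bound on the first term implies \eqref{eq:critical} when $\dim V\le r$, and the bound on the second implies it when $\dim V>r$. Conversely, the two bounds follow from \eqref{eq:critical} for the one-dimensional $V$ and for the span of the $e_j$ with $|\lambda_j|>1$.
\end{proof}

\subsection{One input and any detection delay}

Let $B$ be a single column with $(A,B)$ stabilizable. Let $X_\epsilon$ be the optimal cost matrix for $z_{k+1}=Az_k+Bu_k$ with cost $\sum_k(\epsilon|z_k|^2+u_k^2)$, and let $X=\lim_{\epsilon\downarrow0}X_\epsilon$ be the minimum-energy matrix. If all eigenvalues lie outside the closed unit disk, then $X^{-1}=\sum_{k\ge1}A^{-k}B(A^{-k}B)^T$.

\begin{proposition}[Single-input threshold]\label{prop:single}
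Assume \eqref{eq:S}, and let $B$ be a single column. Then \eqref{eq:A} holds if and only if $(A,B)$ is stabilizable and
\[
(1-p)\sum_{d\ge1}\Prob(D=d)\,|A^{d-1}B|_X^2<p .
\]
\end{proposition}
\begin{proof}
Here $Q(S)$ is a scalar. With $\kappa=(1-p)/p$, the displayed inequality is $\kappa Q(X)<1$. With $K=pL$ and $F=A+BK$, \eqref{eq:gain} reads $F^TSF+\kappa Q(S)K^TK<S$. For Schur $F$, put $X_K=\sum_{k\ge0}(KF^k)^TKF^k$ and $Y_K=\sum_{k\ge0}(F^k)^TF^k$. Then $X_\epsilon\le X_K+\epsilon Y_K$, with equality for the optimal gain. Hence $Q(X)=\inf_KQ(X_K)$.

If \eqref{eq:gain} holds, then $F$ is Schur and $S>\kappa Q(S)X_K$. Either $Q$ is identically zero, or it is positive on positive definite matrices and applying it gives $\kappa Q(X_K)<1$. In both cases $\kappa Q(X)<1$.

Conversely, choose $K$ with $F$ Schur and $\kappa Q(X_K)<1$, and put $S=X_K+\epsilon Y_K$. Then $F^TSF=S-K^TK-\epsilon I$, and $\kappa Q(S)\le1$ for small $\epsilon>0$. This gives \eqref{eq:gain}.
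\end{proof}

\section{Extension to event-triggered transmissions}\label{sec:event}

Let $\ell=1$. The sensor now chooses $\tau_k\in\{0,1\}$ as a function of its own past measurements, and $\gamma_k$ is replaced by $\tau_k\gamma_k$. The sensor receives no acknowledgments, and the controller cannot tell silence from a drop. As in~\cite{TFC}, we measure the use of the link by the transmission fraction $\limsup_{t\to\infty}t^{-1}\sum_{k<t}\E\tau_k$.

\begin{theorem}[The region is attained with arbitrarily few transmissions]\label{thm:event}
Let $\ell=1$ and assume \eqref{eq:S} and \eqref{eq:A}. For every $\epsilon>0$, there are a sensor policy and a controller with $\sup_k\E|x_k|^2<\infty$ and transmission fraction at most $\epsilon$.
\end{theorem}
\begin{proof}
Let $P$ be the spectral projection of $A$ for the eigenvalues with $|\lambda|\ge1$. Condition \eqref{eq:S} implies detectability. So, after $n$ steps of zero input, a linear function of the $n$ measurements estimates the current $Px$, with values in the range of $P$ and an error linear in the noises of those steps. Condition \eqref{eq:A} implies that $(A,[B_1\cdots B_m])$ is stabilizable. So $Px$ can be steered to zero in $n$ steps by inputs linear in $Px$, if there is no noise and all inputs are delivered.

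\emph{Policies.} Divide time into frames of length $H=sN+3n$. In each frame, the controller first runs $s$ blocks of Proposition~\ref{prop:block}. It then applies zero for $n$ steps. If all $n$ measurements arrive, it uses the next $n$ steps to send the steering inputs for the resulting estimate, and otherwise it sends zero. It applies zero in the last $n$ steps. From these last steps the sensor forms its own estimate $z$ of $Px$ at the end of the frame.

The sensor is either on or off for a whole frame, and starts on. It switches off when $|z|\le1$ and switches on when $|z|>Z$, where $Z>1$ is a threshold.

\emph{Stability.} Let $x$ and $x^+$ be the states at the two ends of a frame. In an on-frame, the conditional mean of $|x^+|^2$ is at most $c2^{-s}|x|^2+c$, with $c$ independent of $s$. Fix $s$ such that $c2^{-s}\le1/2$ and $\|A^H(I-P)\|\le1/2$. In an off-frame the inputs are bounded, and $|Px|$ is at most $Z$ plus the estimation error. The two cases together give
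\[
\E|x^+|^2\le\tfrac12\E|x|^2+c\,(1+Z^2).
\]
Within a frame the second moment is at most $c(\E|x|^2+1)$. Hence $\sup_k\E|x_k|^2<\infty$.

\emph{Transmission fraction.} Suppose that all packets in the last $3n$ steps of an on-frame are delivered. Then $z$ is a fixed linear function of the noises of those steps. So, whatever the past, an on-frame ends with a switch-off with probability at least some $\delta>0$ that does not depend on $Z$. Among the first $T$ frames, it follows that
\[
\delta\,\E[\text{number of on-frames}]\le1+\E[\text{number of switch-ons}].
\]
Fix an integer $J$. At most $T/J$ switch-ons end a run of more than $J$ off-frames. In a shorter run, $|z|$ grows from at most $1$ to more than $Z$ under bounded inputs. This forces $Z\le c_J(1+|\omega|)$, where $\omega$ collects the noises of the last $J+1$ frames. For any given frame, this has probability at most a number $\epsilon_J(Z)$ that tends to zero as $Z\to\infty$. The transmission fraction is therefore at most $(1/J+\epsilon_J(Z))/\delta$. Choose $J$ large, and then $Z$ large.
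\end{proof}

\section{Examples}\label{sec:examples}

\subsubsection*{Scalar system}

Take $A=a$ with $|a|>1$, and $B=C=1$. Then $X=a^2-1$. By Theorem~\ref{thm:main} and Proposition~\ref{prop:single}, the system is second-moment stabilizable if and only if $a^2(1-q)<1$ and
\[
(1-p)(a^2-1)\Big[\alpha+\frac{(1-\alpha)\,q}{1-a^2(1-q)}\Big]<p .
\]
For $\alpha=1$ this inequality is $a^2(1-p)<1$. For $\alpha=0$ it is $a^2(p+q-2pq)<p+q-pq$, which agrees with the condition known for noise-free state measurements~\cite{SSFPS}.

\subsubsection*{Vector system with two inputs}

Take $A=\operatorname{diag}(2,3,4)$ and $\alpha=1$, and let $B$ have rows $(1,0)$, $(0,1)$, $(1,1)$. The classical bounds place the critical drop probability of the actuator link between $1/576$ and $1/16$. By Corollary~\ref{cor:generic}, it equals $1/24$.

\subsubsection*{Vector system that needs a nonlinear controller}

Take $A=\operatorname{diag}(a,0)$, $B=(1,1)^T$, and $C=(a/b-1,\ 1)$, with $1<b<a$, $q=1$, and $\alpha=0$. The plant has a pole at $a$ and a zero at $b$. Since $CB\ne0$, we have $D=1$. By Theorems~\ref{thm:main} and~\ref{thm:critical}, the exact condition is $a^2(1-p)<1$, whatever the value of $b$.

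A linear time-invariant controller must stabilize the mean loop and satisfy $(1-p)\|T\|_2^2<p$, where $T$ is the complementary sensitivity of that loop~\cite{Elia}. The constraints $T(\infty)=T(b)=0$ and $T(a)=1$ give the standard interpolation bound
\[
\|T\|_2^2\ge(a^2-1)\Big(\frac{ab-1}{a-b}\Big)^2 .
\]
For $a=2$ and $b=1.9$, such controllers need a drop probability below $1/2353$. The controllers of Theorem~\ref{thm:main} handle every drop probability below $1/4$. The ratio of the two limits is unbounded as $b\to a$.

\section{Conclusions}

We have characterized second-moment stabilizability of linear plants under independent packet drops on the sensor and actuator links, for every acknowledgment probability. A missing acknowledgment costs exactly the delay until the input can affect a delivered measurement. We have also found the critical probability of the modified Riccati equation in closed form, and shown that one event-triggered sensor can attain the whole region with an arbitrarily small transmission fraction. Our controller is built to reach the boundary of the region. Its decoder is exponential in the block length, and its ultimate bound may be very large. Efficient controllers, the optimal cost inside the region, and bursty drops are left open.

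\end{document}
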